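\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for products and elementary symmetric polynomials under limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan and Yehudayoff proved that for $k$-wise independent random variables in $[-1,1]$ with total variance $\sigma^2$, the expectation of the product is within $O(\sigma)^{\Omega(k)}$ of the product of the expectations. We give a self-contained proof in under a page. Taylor's theorem and a random rounding to $\pm1$ bound the error by the expected magnitude of a single elementary symmetric polynomial, and a second moment computation finishes the argument. The same proof gives the extension to complex variables due to Gopalan, Kane and Meka.

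The original proof goes through inequalities and tail bounds for the elementary symmetric polynomials $S_\ell$. Ours does not need them, but we give short proofs of these too, with better constants. They follow from one inequality, which bounds every $S_\ell$ with $\ell\ge k$ in terms of $S_k^2-S_{k-1}S_{k+1}$, and which also implies Tao's Maclaurin type inequality.
\end{abstract}

\section{Introduction}

Expectation is multiplicative over independent random variables, and many arguments in derandomization ask how much of this survives when independence is limited. Let $X_1,\ldots,X_n$ take values in $[-1,1]$, let $X_i$ have mean $\mu_i$ and variance $\sigma_i^2$, and call $\sigma^2=\sum_i\sigma_i^2$ the total variance. Suppose that the variables are $k$-wise independent, meaning that any $k$ or fewer of them are independent. We would like to bound the error
\[
\delta=\Big|\E\Big[\prod_{i=1}^nX_i\Big]-\prod_{i=1}^n\mu_i\Big|.
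\]
Uniform signs conditioned to have product $1$ show that $\delta$ can equal $1$ even for $k=n-1$. The main theorem of Gopalan and Yehudayoff \cite[Theorem 1]{GY} says that small total variance rules this out: $\delta\le(c_1\sigma)^{c_2k}$ for absolute constants $c_1>1>c_2>0$. The purpose of this paper is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm:product}
Let $d\ge1$, and let $X_1,\ldots,X_n$ be $2d$-wise independent random variables in $[-1,1]$ with means $\mu_i$ and total variance $\sigma^2$. Then
\[
\Big|\E\Big[\prod_{i=1}^nX_i\Big]-\prod_{i=1}^n\mu_i\Big|\le\Big(\frac{5\sigma}{\sqrt d}\Big)^{d}.
\]
Consequently, under $k$-wise independence with $k\ge2$, the error is at most $(15\sigma)^{k/3}$.
\end{theorem}

The condition $k\ge2$ is implicit in \cite{GY} and cannot be dropped.\footnote{If all the $X_i$ equal one variable that is uniform on $\{1,1-2/n\}$, then $\sigma^2=1/n$, while $\delta\to(1-1/e)^2/2$.} For variables in $[0,1]$, inclusion--exclusion gives error $\exp(-\Omega(k))$ \cite{EGLNV,Indyk}. The point of Theorem~\ref{thm:product} is that the base of the exponential shrinks with $\sigma$. This is the phenomenon behind the analysis in \cite{GY} of the generator of \cite{GMRTV} for combinatorial rectangles, an application that we do not revisit.

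The proof in \cite{GY} has three stages: inequalities for symmetric polynomials, a tail bound derived from them, and a truncation argument. Our proof of Theorem~\ref{thm:product} uses none of the three. The first two are of interest in their own right, so we also give a separate short derivation of them. We describe the inequalities first, and then the probabilistic arguments.

\subsection{One inequality for the symmetric polynomials}

For $a\in\R^n$, write
\[
S_k(a)=\sum_{A\subseteq[n]:\,|A|=k}\ \prod_{i\in A}a_i,
\qquad
\Delta_k(a)=S_k(a)^2-S_{k-1}(a)S_{k+1}(a),
\]
where $S_0=1$, and $S_k=0$ if $k<0$ or $k>n$. When $a$ has entries of both signs, $S_k(a)$ may vanish by cancellation, so by itself it says nothing about later terms. The quantity $\Delta_k(a)$, familiar from Newton's inequalities, controls all of them.

\begin{theorem}\label{thm:ineq}
For all $a\in\R^n$ and $1\le k\le\ell$, we have $\Delta_k(a)\ge0$ and
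\[
\big(\ell!\,S_\ell(a)^2\big)^{1/\ell}\le4e\,\big(k!\,\Delta_k(a)\big)^{1/k}.
\]
\end{theorem}

Each of the following consequences takes a few lines.

\begin{corollary}\label{cor:ineq}
Let $a\in\R^n$.
\begin{enumerate}
\item[(i)] For every $\ell\ge1$,
\[
|S_\ell(a)|\le\Big(\frac{2e\,(S_1(a)^2+|S_2(a)|)^{1/2}}{\sqrt\ell}\Big)^{\ell}.
\]
\item[(ii)] Suppose $S_k(a)\ne0$, and put $r_h=\binom{k+h}{k}S_{k+h}(a)/S_k(a)$. If $|r_1|\le C$ and $|r_2|\le C^2$, then $|r_h|\le(3eC/\sqrt h)^h$ for every $h\ge1$.
\item[(iii)] Let $k\ge1$ and $\theta>0$. If $j!\,S_j(a)^2\le\theta^j$ for $j\in\{k,k+1\}$, then $\ell!\,S_\ell(a)^2\le(K\theta)^\ell$ for every $\ell\ge k$, where $K=4(4e)^4$.
\end{enumerate}
\end{corollary}

Parts (i) and (ii) are Theorems 2 and 3 of \cite{GY}, where the constant in both is $6e$. Part (iii) is Tao's Maclaurin type inequality \cite{Tao}, in the form conjectured by Chin Ho Lee.

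\subsection{Products and tails under limited independence}

The argument of \cite{GY}, following \cite{GMRTV}, writes $X_i=\mu_i(1+Z_i)$ and expands the product as $\big(\prod_i\mu_i\big)\sum_\ell S_\ell(Z)$. This creates two difficulties. Variables with small means must be treated separately, and one must control terms whose degree far exceeds the amount of independence.

We also expand about the means, but we stop at order $d$ and keep the exact remainder. With $Y_i=X_i-\mu_i$, the remainder is the expectation of
\[
\sum_{|A|=d}\ \prod_{i\in A}Y_i\prod_{i\notin A}(\mu_i+tY_i)
\]
for some $t\in[0,1]$. Every term still involves all $n$ variables. Now replace each factor $\mu_i+tY_i$ by a random sign $\eps_i$ with that mean. A sign is its own inverse, so the sum factors as
\[
\eps_1\cdots\eps_n\cdot S_d(\eps_1Y_1,\ldots,\eps_nY_n).
\]
The first factor has absolute value $1$. The second has degree $d$, so $2d$-wise independence determines its second moment. Computing that moment proves Theorem~\ref{thm:product}.

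The tail bound comes from a different observation: for centered variables, the nonnegative quantity $\Delta_k$ has the same expectation as $S_k^2$. Theorem~\ref{thm:ineq} and one use of Markov's inequality then give the following.

\begin{theorem}\label{thm:tail}
Let $k\ge1$, and let $Z_1,\ldots,Z_n$ be $2k$-wise independent real random variables with mean $0$ and total variance $\sigma^2\in(0,\infty)$. For every $t>0$, with probability at least $1-t^{-2k}$,
\begin{equation}\label{eq:tail}
|S_\ell(Z)|\le\Big(\frac{2et\sigma}{\sqrt\ell}\Big)^{\ell}\qquad\text{for all }\ell\ge k.
\end{equation}
In particular, if $4et\sigma\le1$, then
\[
\Pr\Big[\sum_{\ell=k}^n|S_\ell(Z)|\ge2(2et\sigma)^k\Big]\le t^{-2k}.
\]
\end{theorem}

This contains \cite[Theorem 4]{GY}, which assumes $(2k+2)$-wise independence and $16et\sigma\le1$, and bounds by $2t^{-2k}$ the probability that the sum reaches $2(6et\sigma)^k$.

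\subsection{Earlier work}

We know of two earlier routes to the product theorem. The first is that of \cite{GY}. It proves Corollary~\ref{cor:ineq}(i) by Lagrange multipliers and induction, deduces (ii), and obtains the tail bound by locating one large coefficient followed by two small ones. It then splits the variables by the size of their means and bounds the truncation error on a good and a bad event. The second is due to Gopalan, Kane and Meka \cite[Section 4]{GKM}. Their bound holds for variables in the complex unit disc and already has a power of $k$ in the denominator. They first treat variables that stay close to fixed points, using a high moment inequality for sums, and then reduce the general case to that one. Our proof treats all variables alike and uses only second moments.

Two of its ingredients have close precedents. Evaluating a multilinear polynomial inside the cube by rounding to random signs is standard, and underlies the fractional generators of \cite{CHHL}. Taylor's theorem with the Lagrange remainder was used to analyze such generators in \cite{CGLLS}, where the remainder is bounded in terms of Fourier coefficients at a single level. The step we have not seen before is to factor the product of the signs out of the remainder.

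Bounds on $S_\ell$ from two consecutive terms were developed further in \cite{MRT,DHH}, and Tao \cite{Tao} obtained the sharp order. His proof evaluates the generating polynomial at an imaginary point and estimates every coefficient of a near-extremal example. Our proof of Theorem~\ref{thm:ineq} borrows the reduction to $\ell$ variables by Rolle's theorem and the use of the AM--GM inequality from the argument in \cite[Section 2]{Tao}, which Tao credits to the method of \cite{GY}. That argument already gives a short proof of the case $k=1$. We extend it to all $k$ by means of Lemma~\ref{lem:newton}. The identity behind that lemma belongs to the classical theory of Newton's inequalities (compare \cite[Section 2.22]{HLP}), and we claim no novelty for it. The deduction of (ii) from (i) and the computation of $\E[S_k(Z)^2]$ are taken from \cite{GY}.

\paragraph{Organization:} Section~\ref{sec:ineq} proves the inequalities and Section~\ref{sec:tail} the tail bound. Section~\ref{sec:product} proves Theorem~\ref{thm:product}; that proof uses nothing from the two sections before it and can be read first. Section~\ref{sec:tight} combines the two arguments to find the best exponent of $\sigma$. Throughout, we use the elementary bounds
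\begin{equation}\label{eq:basic}
j!\ge(j/e)^j
\qquad\text{and}\qquad
S_j(\sigma_1^2,\ldots,\sigma_n^2)\le\frac{\sigma^{2j}}{j!}.
\end{equation}
The second follows by expanding $(\sum_i\sigma_i^2)^j$.

\section{Inequalities from Newton's difference}\label{sec:ineq}

Write $a^2=(a_1^2,\ldots,a_n^2)$, and let $a_{-i}$ be $a$ with its $i$th entry removed.

\begin{lemma}\label{lem:newton}
For every real vector $a$ and every $k\ge1$,
\[
(k+1)\Delta_k(a)\ge S_k(a)^2+S_k(a^2).
\]
\end{lemma}

\begin{proof}
Since $S_j(a)=S_j(a_{-i})+a_iS_{j-1}(a_{-i})$, we have
\[
S_k(a)S_{k-1}(a_{-i})-S_{k-1}(a)S_k(a_{-i})=a_i\,\Delta_{k-1}(a_{-i}).
\]
Multiply by $a_i$ and sum over $i$. Because $\sum_ia_iS_{j-1}(a_{-i})=jS_j(a)$, the left side becomes $kS_k(a)^2-(k+1)S_{k-1}(a)S_{k+1}(a)$. Thus
\[
(k+1)\Delta_k(a)=S_k(a)^2+\sum_ia_i^2\,\Delta_{k-1}(a_{-i}).
\]
For $k=1$ this is the claim, as $\Delta_0=1$. For $k>1$, induction shows that the last sum is at least $\frac1k\sum_ia_i^2S_{k-1}(a_{-i}^2)=S_k(a^2)$.
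\end{proof}

The next lemma is a case of the classical Hermite--Poulain theorem. We use the notation $(\ell)_j=\ell(\ell-1)\cdots(\ell-j+1)$.

\begin{lemma}\label{lem:rolle}
For every $a\in\R^n$ and $\ell\ge1$, there is $b\in\R^\ell$ with $S_j(b)=(\ell)_jS_j(a)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $p$ be a monic polynomial of degree $\ell$ with only real roots, and let $c\ne0$ be real. By Rolle's theorem, $p+cp'=ce^{-x/c}(e^{x/c}p)'$ has at least $\ell-1$ real roots, counted with multiplicity, so its last root is real too. Applying this repeatedly, we see that the monic polynomial
\[
\prod_{i=1}^n\Big(1+a_i\frac{d}{dx}\Big)\,x^\ell=\sum_{j=0}^{\ell}(\ell)_jS_j(a)\,x^{\ell-j}
\]
equals $\prod_{i=1}^\ell(x+b_i)$ for some $b\in\R^\ell$. Comparing coefficients gives the claim for $j\le\ell$, and for $j>\ell$ both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
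Lemma~\ref{lem:newton} gives $\Delta_k(a)\ge0$ and $S_k(a)^2\le(k+1)\Delta_k(a)$. Take $b$ from Lemma~\ref{lem:rolle}, and put $\lambda=\frac{\ell-k}{\ell-k+1}\in[0,1]$. Since $(\ell)_{k-1}(\ell)_{k+1}=\lambda\,(\ell)_k^2$,
\[
\Delta_k(b)=(\ell)_k^2\,\big(\lambda\Delta_k(a)+(1-\lambda)S_k(a)^2\big)\le(k+1)\,(\ell)_k^2\,\Delta_k(a).
\]
Let $u=|b_1\cdots b_\ell|^{2/\ell}=|\ell!\,S_\ell(a)|^{2/\ell}$. The $\binom\ell k$ terms of $S_k(b^2)$ have geometric mean $u^k$. By the AM--GM inequality and Lemma~\ref{lem:newton},
\[
\binom\ell k u^k\le S_k(b^2)\le(k+1)\Delta_k(b)\le(k+1)^2\,(\ell)_k^2\,\Delta_k(a).
\]
Using $\binom\ell k=(\ell)_k/k!$, $(\ell)_k\le\ell^k$ and $k+1\le2^k$, we get $u\le4\ell\,(k!\,\Delta_k(a))^{1/k}$. Finally, $(\ell!\,S_\ell(a)^2)^{1/\ell}=u/(\ell!)^{1/\ell}\le eu/\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ineq}]
(i) Apply Theorem~\ref{thm:ineq} with $k=1$, using $\Delta_1=S_1^2-S_2$ and $\ell!\ge(\ell/e)^\ell$.

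(ii) Let $p(x)=\prod_i(1+a_ix)$. The polynomial $p^{(k)}(x)/(k!\,S_k(a))=\sum_{h\ge0}r_hx^h$ has constant term $1$, and has only real roots by Rolle's theorem. It therefore equals $\prod_i(1+b_ix)$ for a real vector $b$. Now $r_h=S_h(b)$ and $S_1(b)^2+|S_2(b)|\le2C^2$, so (i) gives the bound.

(iii) Let $M$ be the maximum of $(\ell!\,S_\ell(a)^2)^{1/\ell}$ over $\ell\ge k$. We may assume $M>\theta$, so the maximum is attained at some $\ell\ge k+2$. Apply Theorem~\ref{thm:ineq} to this $\ell$, with $k+1$ in place of $k$. Since $(k+1)!\le\sqrt{k!\,(k+2)!}$,
\[
\Big(\frac M{4e}\Big)^{k+1}\le(k+1)!\,\Delta_{k+1}(a)\le\theta^{k+1}+\theta^{k/2}M^{k/2+1}\le2\,\theta^{k/2}M^{k/2+1}.
\]
Hence $M/\theta\le2^{2/k}(4e)^{2+2/k}\le4(4e)^4$.
\end{proof}

\section{Tail bounds from a single expectation}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Each term in the expansions of $S_k(Z)^2$ and $S_{k-1}(Z)S_{k+1}(Z)$ has the form $\prod_{i\in A}Z_i\prod_{i\in B}Z_i$ with $|A|+|B|=2k$. By $2k$-wise independence, its expectation is $\prod_{i\in A}\sigma_i^2$ if $A=B$, and $0$ otherwise. So
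\[
\E[\Delta_k(Z)]=S_k(\sigma_1^2,\ldots,\sigma_n^2)\le\frac{\sigma^{2k}}{k!}.
\]
As $\Delta_k(Z)\ge0$, Markov's inequality shows that $k!\,\Delta_k(Z)\le(t\sigma)^{2k}$ with probability at least $1-t^{-2k}$. On this event, Theorem~\ref{thm:ineq} and $\ell!\ge(\ell/e)^\ell$ give \eqref{eq:tail}. If also $2et\sigma\le1/2$, then
\[
\sum_{\ell=k}^n|S_\ell(Z)|\le\sum_{\ell=k}^n(2et\sigma)^\ell<2(2et\sigma)^k.\qedhere
\]
\end{proof}

\section{Fooling products by random rounding}\label{sec:product}

Throughout this section, $X_1,\ldots,X_n\in[-1,1]$ are $2d$-wise independent, and $\mu_i$, $\sigma_i$, $\sigma$ and $\delta$ are as in the introduction. Theorem~\ref{thm:product} needs only the case $m=d$ of the following lemma.

\begin{lemma}\label{lem:round}
For each $1\le m\le2d$, there are $2d$-wise independent real random variables $V_1,\ldots,V_n$ with $0\le\E[V_i]\le\sigma_i^2$ and $\E[V_i^2]=\sigma_i^2$ such that
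\[
\delta\le\E\big[|S_m(V)|\big].
\]
\end{lemma}

\begin{proof}
Put $Y_i=X_i-\mu_i$ and $f(t)=\E[\prod_i(\mu_i+tY_i)]$, so that $\delta=|f(1)-f(0)|$. The $Y_i$ are centered and $2d$-wise independent, so the coefficients of $t,t^2,\ldots,t^{2d}$ in the polynomial $f$ vanish. By Taylor's theorem with the Lagrange remainder, there is a number $t\in[0,1]$ with
\begin{equation}\label{eq:taylor}
f(1)-f(0)=\frac{f^{(m)}(t)}{m!}=\E\Big[\sum_{|A|=m}\ \prod_{i\in A}Y_i\prod_{i\notin A}(\mu_i+tY_i)\Big].
\end{equation}
Note that $\mu_i+tY_i=(1-t)\mu_i+tX_i$ lies in $[-1,1]$. Let $U_1,\ldots,U_n$ be uniform on $[-1,1]$, independent of each other and of $X$. Set $\eps_i=1$ if $U_i\le\mu_i+tY_i$ and $\eps_i=-1$ otherwise, and let $V_i=\eps_iY_i$. Conditioned on $X$, the signs $\eps_i$ are fully independent, with means $\mu_i+tY_i$. Since $\eps_i^2=1$, Equation~\eqref{eq:taylor} becomes
\[
f(1)-f(0)=\E\Big[\sum_{|A|=m}\ \prod_{i\in A}Y_i\prod_{i\notin A}\eps_i\Big]=\E\big[\eps_1\cdots\eps_n\,S_m(V)\big],
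\]
and so $\delta\le\E[|S_m(V)|]$. Each $V_i$ is a function of $(X_i,U_i)$, so the $V_i$ are $2d$-wise independent. Their moments are $\E[V_i]=\E[(\mu_i+tY_i)Y_i]=t\sigma_i^2$ and $\E[V_i^2]=\E[Y_i^2]=\sigma_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Since $\delta\le2$, we may assume $\sigma^2\le d$. Take $V$ from Lemma~\ref{lem:round} with $m=d$. By $2d$-wise independence,
\[
\E[S_d(V)^2]=\sum_{|A|=|B|=d}\ \prod_{i\in A\cap B}\E[V_i^2]\prod_{i\in A\triangle B}\E[V_i]\ \le\sum_{|A|=|B|=d}\ \prod_{i\in A\cup B}\sigma_i^2.
\]
The pair $(A,B)$ is determined by the sets $A\cap B$, $A\setminus B$ and $B\setminus A$, which have sizes $d-j$, $j$ and $j$ for some $j$. Summing over these three sets separately with \eqref{eq:basic}, and then using $d!/(d-j)!\le d^j$ and $\sigma^2\le d$, we obtain
\begin{equation}\label{eq:moment}
\E[S_d(V)^2]\le\sum_{j=0}^d\frac{\sigma^{2(d+j)}}{(d-j)!\,j!\,j!}\le\frac{\sigma^{2d}}{d!}\sum_{j=0}^d\Big(\frac{d^j}{j!}\Big)^2\le\frac{(e\sigma)^{2d}}{d!}.
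\end{equation}
Therefore $\delta^2\le\E[S_d(V)^2]\le(e^3\sigma^2/d)^d\le(25\sigma^2/d)^d$.

For the last assertion of the theorem, take $d=\lfloor k/2\rfloor\ge k/3$. If $5\sigma\le1$, then $\delta\le(5\sigma)^{k/3}$. Otherwise $\delta\le2<3^{2/3}\le(15\sigma)^{k/3}$.
\end{proof}

\begin{remark}
The same bound holds for variables in the complex unit disc, with $\sigma_i^2=\E[|Y_i|^2]$, which is the setting of \cite{GKM}. Apply Taylor's theorem to $\operatorname{Re}(\omega f)$, where $|\omega|=1$ and $\omega(f(1)-f(0))=\delta$. Round $w=\mu_i+tY_i$ to $\eps_i=\pm w/|w|$ with probabilities $(1\pm|w|)/2$, using a uniform sign if $w=0$, and put $V_i=\overline{\eps_i}\,Y_i$. The remainder factors as before, $\E[V_i]=t\sigma_i^2$ and $\E[|V_i|^2]=\sigma_i^2$. So \eqref{eq:moment} holds for $\E[|S_d(V)|^2]$.
\end{remark}

\subsection{On the best exponent}\label{sec:tight}

Theorem~\ref{thm:ineq} lets us double the exponent in Theorem~\ref{thm:product}, and no further gain is possible.

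\begin{theorem}\label{thm:sharp}
For $2d$-wise independent variables in $[-1,1]$, we have $\delta\le(15\sigma/\sqrt{2d})^{2d}$. Conversely, for every $d\ge1$ there are $(2d+1)$-wise independent variables in $[0,1]$ with $\sigma>0$ arbitrarily small and $\delta=\Omega_d(\sigma^{2d})$.
\end{theorem}

\begin{proof}
Assume again that $\sigma^2\le d$, and take $V$ from Lemma~\ref{lem:round} with $m=2d$. The bound \eqref{eq:moment} holds for this $V$ too. Every term of $S_{d-1}(V)S_{d+1}(V)$ involves at most $2d$ variables and so has nonnegative expectation. Hence $\E[\Delta_d(V)]\le\E[S_d(V)^2]$, and Theorem~\ref{thm:ineq} with $(k,\ell)=(d,2d)$ gives
\[
\delta\le\E\big[|S_{2d}(V)|\big]\le\frac{(4e)^d\,d!\,\E[\Delta_d(V)]}{\sqrt{(2d)!}}\le\Big(\frac{4e^4\sigma^2}{2d}\Big)^d\le\Big(\frac{15\sigma}{\sqrt{2d}}\Big)^{2d}.
\]

For the converse, let $n=2^r-1$ be large. We use the BCH construction of \cite{ABI}: there are vectors $v_1,\ldots,v_n\in\F_2^{dr+1}$, any $2d+1$ of which are linearly independent. For uniform $y\in\F_2^{dr+1}$, set
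\[
X_i=1-\frac1n+\frac{(-1)^{\langle v_i,y\rangle}}n.
\]
These variables are $(2d+1)$-wise independent, and $\sigma^2=1/n$. Expanding the product gives $\delta=\sum_An^{-|A|}(1-1/n)^{n-|A|}$, where $A$ ranges over the nonempty sets with $\sum_{i\in A}v_i=0$. The $\binom n{d+1}$ sets of size $d+1$ have at most $2(n+1)^d$ possible sums. By the Cauchy--Schwarz inequality, $\Omega_d(n^{d+2})$ pairs of distinct such sets have equal sums. The two sets in such a pair are disjoint, by linear independence. Their unions give $\Omega_d(n^{d+2})$ sets $A$ of size $2d+2$, each contributing at least $n^{-2d-2}/4$. Thus $\delta=\Omega_d(n^{-d})=\Omega_d(\sigma^{2d})$.
\end{proof}

\end{document}
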